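\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Cox{\hfill\Box}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\EE{{\cal E}}
\def\FF{{\cal F}}
\def\CC{{\cal C}}
\def\MM{{\bf M}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\Ber{{\rm Ber}}
\def\Poi{{\rm Poi}}
\def\Law{{\rm Law}}

\begin{document}

\title{A two-replica entropy criterion for reconstruction on trees, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the reconstruction threshold of every reversible tree-indexed Markov chain up to a factor which depends only on the interaction strength $B=\max M(i,j)/\a(j)$. The factor is uniform in the number of states and in the invariant distribution $\a$. On regular and Poisson trees the threshold has order $1/\k(M)$, where $\k(M)$ is given by an explicit variational problem over couplings of $\a$ with itself. A bilinear variant $\k_*(M)$ is, to the same accuracy, the best constant $c$ for which $\Q(d)c<1$ excludes reconstruction on all Galton-Watson trees with mean offspring $\Q(d)$.

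The non-reconstruction half holds for arbitrary $M$. It comes from a recursion for the mutual information between two replicas. The converse comes from a comparison with Gaussian noise on graphs of large girth. It also shows that the second moment bound for general sparse block models is tight up to a factor depending only on $B$. Without a bound on $B$, no convex criterion is tight up to a constant on regular trees.
\end{abstract}

\smallskip
\noindent{\bf AMS 2020 subject classification:} 60K35, 82B20, 94A17
\bigskip

{\em Keywords:} Broadcasting on trees, extremal Gibbs measures, Galton-Watson tree, reconstruction problem, second moment method, stochastic block model.

\section{Introduction}

A spin at the root of a tree is passed down the edges through a noisy channel $M$. The reconstruction problem asks whether remote generations retain information about it. In statistical mechanics this is the question whether the free Gibbs measure fails to be extremal, and M\'ezard and Montanari \cite{MM06} related it to the dynamical glass transition.

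The threshold is known exactly for only a few families of channels. By the Kesten-Stigum bound \cite{KS66} there is reconstruction on the $d$-ary tree if $d\l^2>1$, where $\l$ is the second largest modulus of an eigenvalue of $M$. The bound is sharp for the Ising model \cite{BRZ95,EKPS00} and for weakly asymmetric binary channels \cite{BCMR06}. It is sharp for the three-state Potts model at large degree \cite{Sl11}, and recent preprints \cite{OA26} establish this at all degrees, together with the four-state ferromagnet. In general it is not sharp \cite{Mo01,MP03,Sl11}. For proper $q$-colourings it is off by a factor of order $q/\log q$ \cite{Sl09}.

For general channels there are sufficient conditions for non-reconstruction. Formentin and K\"ulske \cite{FK09} gave one of the form $\Q(d)c(M)<1$, where $c(M)$ is the contraction coefficient of the symmetrized entropy. Gu and Polyanskiy \cite{GP23} proved the same with the contraction coefficient of the relative entropy. These criteria are local: they involve a finite-dimensional problem on one edge. They leave open whether any local quantity actually determines the threshold. To our knowledge none was known to give even its order of magnitude, and Example 3 below shows that these two do not.

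We answer this question for reversible chains whose interaction strength is bounded, with no restriction on the number of states or on the invariant distribution. The right quantity involves two replicas of the spin. On regular and Poisson trees it is the constant from the second moment method of Achlioptas and Naor \cite{AN05}, in the general form used for block models by Banks, Moore, Neeman and Netrapalli \cite{BMNN16}. So the constant itself is not new. What we prove is that it controls reconstruction from both sides, and that a bilinear variant does so for the class of all trees.

Section \ref{s2} states the results and discusses examples. The proofs are in Section \ref{s3}.

\section{Model and result}\label{s2}

Let $T$ be a locally finite tree with root $0$, possibly with leaves. We write $v\to w$ if $w$ is a child of $v$, and $|v|$ for the generation of $v$. Let $M$ be a stochastic matrix on $\{1,\dots,q\}$ with a strictly positive invariant distribution $\a$. Zero entries in $M$ are allowed. Under the tree-indexed chain $\P$, the spin $\s(0)$ has law $\a$, and each child of $v$ independently draws its spin from $M(\s(v),\cdot)$.

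Let $\pi_v^N$ be the conditional law of $\s(v)$ given the spins of the descendants of $v$ in generation $N$. This is a reverse martingale in $N$, with a limit $\pi_v$. There is {\em no reconstruction} on $T$ if $\pi_v=\a$ almost surely for every $v$. Equivalently, $\P$ has trivial tail, that is, it is extremal. Reconstruction on a subtree implies reconstruction on $T$. For regular trees, and for almost sure statements on Galton-Watson trees, it is enough to check $\pi_0=\a$.

For a Galton-Watson tree with offspring law $(\Q_k)_{k\geq0}$ we write $\Q(d)$ for the mean, as in \cite{FK09}. We call the law {\em sub-Poissonian} if
\[
\sum_k\Q_k s^k\leq e^{\Q(d)(s-1)}\qquad\text{for all }s\geq0 .
\]
Regular, binomial and Poisson trees are of this kind. The branching number ${\rm br}(T)$ is the infimum of all $r>0$ with $\inf_\Gamma\sum_{w\in\Gamma}r^{-|w|}=0$, where $\Gamma$ runs over the finite cutsets between the root and infinity \cite{Ly90}.

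Put $K(i,j)=M(i,j)/\a(j)$, so that $M$ is reversible if and only if $K$ is symmetric. The {\em interaction strength} is $B=\max_{i,j}K(i,j)$. We exclude the case $B=1$ of independent spins, and set
\begin{equation}\label{defb}
\psi(x)=x\log x-x+1,\qquad b=\frac{(B-1)^2}{2\psi(B)} .
\end{equation}
The function $\psi(x)/(x-1)^2=\int_0^1\frac{1-t}{1+t(x-1)}\,dt$ is decreasing. Hence $1\leq b\leq B$ and
\begin{equation}\label{psi}
\psi(x)\geq\frac{(x-1)^2}{2b}\qquad\text{for }0\leq x\leq B .
\end{equation}

For functions of two spins, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the measure $\a\otimes\a$. Let $\CC$ be the set of densities of couplings of $\a$ with itself:
\[
\CC=\Bigl\{f\geq0:\ \sum_j\a(j)f(i,j)=\sum_j\a(j)f(j,i)=1\ \text{ for all }i\Bigr\}.
\]
We denote relative entropy by $S(\cdot|\cdot)$. For $f,g\in\CC$ define
\[
S(f)=\langle f,\log f\rangle,\qquad \EE(f,g)=\langle f,\MM g\rangle-1=\langle f-1,\MM(g-1)\rangle,
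\]
where $\MM g(i,i')=\sum_{j,j'}M(i,j)M(i',j')g(j,j')$. Thus $S(f)$ is the mutual information of the coupling. Our constants are
\begin{equation}\label{kappa}
\k(M)=\sup_{f\in\CC\setminus\{1\}}\frac{\EE(f,f)}{S(f)},\qquad
\k_*(M)=\sup_{f,g\in\CC\setminus\{1\}}\frac{\EE(f,g)}{\sqrt{S(f)S(g)}} .
\end{equation}
The diagonal coupling and Pinsker's inequality show that $0<\k\leq\k_*\leq2B^2$.

The first theorem needs neither reversibility nor a bound on $B$.

\begin{thm}\label{criterion} Let $M$ be arbitrary.
\begin{itemize}
\item[(a)] If ${\rm br}(T)\k_*(M)<1$, there is no reconstruction on $T$. For any offspring law with $\Q(d)\k_*(M)<1$ there is almost surely no reconstruction.
\item[(b)] For a sub-Poissonian offspring law, $\Q(d)\k(M)<1$ suffices.
\end{itemize}
\end{thm}

The converse is the main result of the paper.

\begin{thm}\label{converse} Let $M$ be reversible.
\begin{itemize}
\item[(a)] There is an offspring law on $\{1,2,\dots\}$ with $\Q(d)\k_*(M)\leq30b$ for which there is almost surely reconstruction.
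\item[(b)] If $d\k(M)>8b$, there is reconstruction with positive probability on the Poisson tree of mean $d$.
\item[(c)] If $d\k(M)>40b$ and $d\geq40\log(eB)$, there is reconstruction on the $d$-ary tree. The same then holds with positive probability for every sub-Poissonian offspring law of mean at least $4d$.
\end{itemize}
\end{thm}

Let $d_{\rm reg}$ and $d_{\rm Poi}$ be the infima of the degrees with reconstruction on regular and on Poisson trees. Let $c_{\rm opt}(M)$ be the least $c$ such that $\Q(d)c<1$ excludes reconstruction for all offspring laws on $\{1,2,\dots\}$. This is the best possible constant in the theorem of \cite{FK09}.

\begin{cor}\label{thresholds} For every reversible $M$,
\[
\frac1{\k}\leq d_{\rm Poi}\leq\frac{8b}{\k},\qquad
\frac1{\k}\leq d_{\rm reg}\leq\frac{330\,b\log(eB)}{\k},\qquad
\frac{\k_*}{30b}\leq c_{\rm opt}\leq\k_* .
\]
\end{cor}

For instance, $1\leq\k\, d_{\rm Poi}\leq11$ for all reversible chains with $B\leq2$.

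\medskip
{\bf Remark 1. (Ferromagnets and antiferromagnets.)} Suppose that $M$ is reversible and that its eigenvalues on functions of mean zero are all nonnegative or all nonpositive. Then $\EE$ is a positive semidefinite form in $f-1$, and Cauchy-Schwarz gives $\k_*=\k$. So for these chains no tree allows reconstruction at a branching number smaller than $d_{\rm Poi}/(8b)$.

\medskip
{\bf Remark 2. (On reversibility.)} Theorem \ref{converse} fails without it. Let the spin be a pair of bits, and let $M$ send $(x,y)$ to $(z,x)$ with a fresh uniform bit $z$. Then $B=2$ and $\k>0$, but the second generation is independent of the root.

\medskip
{\bf Remark 3. (On block models.)} For reversible $M$, give $n$ vertices independent spins of law $\a$, and join $u$ and $v$ with probability $dK(\s(u),\s(v))/n$. By \cite{BMNN16} this random graph is contiguous to $G(n,d/n)$ if $d\k(M)<2$. For symmetric Potts channels with bounded $B$, that paper also shows that the condition is tight up to a constant. Our proof gives this for every model.

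\begin{cor}\label{sbm} If $d\k(M)>8b$, the block model is not contiguous to $G(n,d/n)$.
\end{cor}

{\bf Remark 4. (On convexity.)} The constant of \cite{FK09} is convex in $M$ for fixed $\a$. Ours can be made convex as well. The proof of Theorem \ref{criterion}(b) only uses densities $f$ which are positive semidefinite kernels. So the theorems and corollaries remain true if the supremum defining $\k$ is restricted to these. For such $f$, let $U$ be the operator on $L^2(\a)$ with kernel $f-1$. Then $\EE(f,f)$ is the squared Hilbert-Schmidt norm of $U^{1/2}MU^{1/2}$, which is convex in $M$.

Without a bound on $B$, the threshold is very far from having such a description.

\begin{prop}\label{nogo} For every large $m$ there are symmetric transition matrices $M_1,M_2$ on a common state space, neither of which has reconstruction on the $(m-1)$-ary tree, such that $(M_1+M_2)/2$ has reconstruction on the $\lceil7\sqrt m\,\rceil$-ary tree.
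\end{prop}

Any valid criterion $d\,c(M)<1$ with convex $c$ therefore has $c(M_i)\geq1/\lceil7\sqrt m\,\rceil$ for some $i$, and misses $d_{\rm reg}(M_i)$ by a factor of order at least $\sqrt m$. We do not know whether $c_{\rm opt}$ has a local description with constants free of $B$.

\medskip
In the examples we compare with the constants of \cite{FK09} and \cite{GP23}. For reversible $M$, and with $L(p)=S(p|\a)+S(\a|p)$, they are
\[
c(M)=\sup_p\frac{L(pM)}{L(p)},\qquad \eta(M)=\sup_p\frac{S(pM|\a)}{S(p|\a)} .
\]
The theorem of \cite{GP23} says that there is no reconstruction if ${\rm br}(T)\eta(M)<1$.

\medskip
{\bf Example 1. (Potts model.)} Let $M(i,j)=\theta1_{i=j}+(1-\theta)/q$ with $q\geq3$. The diagonal coupling and the estimate of \cite{AN05,BMNN16} give
\[
\frac{(q-1)\theta^2}{\log q}\leq\k(M)\leq\frac{(q-1)\theta^2}{\log(q-1)} .
\]
For proper colourings $\theta=-1/(q-1)$ and $d_{\rm reg}\sim q\log q$ \cite{MP03,Sl09}. So $\k\,d_{\rm reg}\to1$, and the constant $1$ in Theorem \ref{criterion} is optimal. The criterion need not be exact for a given channel: for $q=2$ one has $\k=2\theta^2$.

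Now fix $B>1$ and take $\theta=(B-1)/(q-1)$ with $q>B$. The ratio $\psi(1+\theta u)/\psi(1+u)$ increases with $u$, because the ratio of the second derivatives does. Hence $\eta(M)\leq\psi(B)/\psi(q)$, and $\liminf_{q\to\infty}\k\,d_{\rm Poi}\geq2b$. The constant $8b$ is thus optimal up to a factor $4$, for every $B$.

\medskip
{\bf Example 2. (Abelian groups.)} Let $M$ be a symmetric random walk on an abelian group of order $q$. For a probability vector $p$ put $f(i,i')=q\,p(i'-i)$. Then $S(f)=S(p|\a)$ and $\EE(f,f)=\chi^2(pM|\a)\geq S(pM|\a)$. So $\k\geq\eta$, and
\[
1/\eta(M)\leq d_{\rm Poi}\leq8b/\eta(M).
\]
The criterion of \cite{GP23} is therefore tight up to the factor $8b$ for all these models.

\medskip
{\bf Example 3. (One replica is not enough.)} Let $0<t<1$. Let the spin take the values $\pm1$ with probability $t^4/2$ each, and $\pm t$ with probability $(1-t^4)/2$ each. Take $K(x,y)=1+xy/2$, so that $B=3/2$. With $\Phi(x,x')=xx'$ we have $\EE(f,g)=\frac14\langle f-1,\Phi\rangle\langle g-1,\Phi\rangle$.

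Let $W$ be the event that one of the two spins is $\pm1$. Off $W$ we use $|\Phi|=t^2$ and Pinsker's inequality. On $W$ we use
\[
\|(f-1)1_W\|_1\leq\|\sqrt f-1\|_2\,\|(\sqrt f+1)1_W\|_2\leq t^2\sqrt{8S(f)} .
\]
This gives $\k_*\leq\frac92t^4$. As $\l\geq t^2/2$, the threshold has order $t^{-4}$. On the other hand, $p=(\a+\delta_1)/2$ has $S(pM|\a)\geq t^2/48$ and $L(p)\leq2\log(2/t)$. So $c(M)$ and $\eta(M)$ exclude reconstruction only up to degree $O(t^{-2}\log(2/t))$.

\section{Proof}\label{s3}

Draw two independent samples from the posterior $\pi_v^N$. Averaged over the boundary, their joint law has the density
\[
f_v^N(i,i')=\frac{\E\,\pi_v^N(i)\pi_v^N(i')}{\a(i)\a(i')}\in\CC .
\]
It converges as $N\to\infty$, and the limit is $1$ if and only if $\pi_v=\a$ almost surely. Theorem \ref{criterion} rests on the following inequality.

\begin{prop}\label{recursion} Two-replica recursion. For $|v|<N$,
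\[
S(f_v^N)\leq\sum_{w:v\to w}\langle f_v^N,\log\MM f_w^N\rangle\leq\sum_{w:v\to w}\EE(f_v^N,f_w^N).
\]
\end{prop}

\begin{lem}\label{reference} Change of reference measure. Let $P_1,\dots,P_q$ and $R$ be probability measures on a countable set, with $P_i\ll R$, and let $P=\sum_i\a(i)P_i$. Put
\[
f(i,i')=\sum_\xi\frac{P_i(\xi)P_{i'}(\xi)}{P(\xi)},\qquad
g(i,i')=\sum_\xi\frac{P_i(\xi)P_{i'}(\xi)}{R(\xi)} .
\]
If $g$ is finite, then $S(f)\leq\langle f,\log g\rangle$.
\end{lem}

{\bf Proof.} On the triples $(i,i',\xi)$ with $P_i(\xi)P_{i'}(\xi)>0$ consider the probability measures
\[
\nu=\a(i)\a(i')\frac{P_i(\xi)P_{i'}(\xi)}{P(\xi)},\qquad
\nu'=\a(i)\a(i')\frac{f(i,i')}{g(i,i')}\,\frac{P_i(\xi)P_{i'}(\xi)}{R(\xi)} .
\]
Under $\nu$, the pair $(i,i')$ has density $f$ and $\xi$ has law $P$. Therefore
$0\leq S(\nu|\nu')=\langle f,\log g\rangle-S(f)-S(P|R)$. $\Cox$

\medskip
{\bf Proof of Proposition \ref{recursion}.} Let $P_{v,i}$ be the law of the generation-$N$ spins below $v$ given $\s(v)=i$, and let $P_v=\sum_i\a(i)P_{v,i}$. Then $P_{v,i}=\bigotimes_w\sum_jM(i,j)P_{w,j}$. Apply Lemma \ref{reference} with $R=\bigotimes_wP_w$. By Bayes' formula $f=f_v^N$, while $g=\prod_w\MM f_w^N$. The second inequality is $\log x\leq x-1$. $\Cox$

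\medskip
{\bf Proof of Theorem \ref{criterion}.} Proposition \ref{recursion} and \eqref{kappa} show that $\sqrt S$ is a Lyapunov function:
\[
\sqrt{S(f_v^N)}\leq\k_*\sum_{w:v\to w}\sqrt{S(f_w^N)} .
\]
Iterate down to a finite cutset $\Gamma$ below $v$, and use $S\leq\log q$. For large $N$ we get
\[
\sqrt{S(f_v^N)}\leq\sqrt{\log q}\,\sum_{w\in\Gamma}\k_*^{|w|-|v|} .
\]
The infimum over $\Gamma$ is zero if ${\rm br}(T)\k_*<1$. It is almost surely zero if $\Q(d)\k_*<1$, since the sum over the $n$-th generation below $v$ has mean $(\Q(d)\k_*)^n$. This proves (a).

For (b), include the first $N$ generations of the tree in the observation $\xi$. Let $P_i^N$ be its law given $\s(0)=i$, let $P^N=\sum_i\a(i)P_i^N$, and let $f^N$ be the average of $f_0^N$ over the tree. Writing $\xi$ as the list of the observations below the children,
\[
P_i^{N+1}(\xi_1,\dots,\xi_k)=\Q_k\prod_{l=1}^k\sum_jM(i,j)P_j^N(\xi_l).
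\]
Take $R(\xi_1,\dots,\xi_k)=\Q_k\prod_lP^N(\xi_l)$ in Lemma \ref{reference}. Then
\[
g=\sum_k\Q_k(\MM f^N)^k\leq\exp\bigl(\Q(d)(\MM f^N-1)\bigr),
\]
so $S(f^{N+1})\leq\Q(d)\EE(f^{N+1},f^N)$. The limit $f$ satisfies $S(f)\leq\Q(d)\k S(f)$, and hence $f=1$. $\Cox$

\bigskip
From now on $M$ is reversible, so $\EE$ is symmetric. Let $T(d_1,d_2)$ be the random tree in which vertices of even generations have $\Poi(d_1)$ children and vertices of odd generations have $\Poi(d_2)$ children. Theorem \ref{converse} will follow from the next statement.

\begin{prop}\label{main} Main converse inequality. Let $d_1,d_2>0$ and $\Delta\in\{1,2,\dots,\infty\}$. If $\Delta<\infty$, assume that there is no reconstruction on the $\Delta$-ary tree. If $\Delta=\infty$, assume that there is almost surely no reconstruction on $T(d_1,d_2)$ and on $T(d_2,d_1)$. Then for all $f,g\in\CC$,
\[
\EE(f,g)\leq4b\Bigl(\frac{S(f)}{d_1}+\frac{S(g)}{d_2}+B^2\rho\Bigr),
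\]
where $\rho=\P(\Poi(d_1)\geq\Delta)+\P(\Poi(d_2)\geq\Delta)$.
\end{prop}

The proof uses an auxiliary model on a finite graph $G=(V,E)$. Fix $0<\e\leq1/(2B^2)$. Let the spins $\s_x$, $x\in V$, be {\em independent} with law $\a$, and put $K_e=K(\s_u,\s_v)$ for $e=uv$. Given $\s$, each edge is independently open ($\omega_e=1$) with probability $\e K_e$, and closed ($\omega_e=0$) otherwise. Define
\[
H(G,\e)=S\bigl(\Law(\omega)\,\big|\,\Ber(\e)^{\otimes E}\bigr).
\]
The first two lemmas bound $H$ from below in terms of couplings. The third shows that non-reconstruction makes $H$ small.

Let $\gamma$ denote the standard Gaussian measure in any dimension. For a random vector $X$ with finitely many values, put $F(X)=S(\Law(X+Z)|\gamma)$, where $Z\sim\gamma$ is independent of $X$. We write $I$ for mutual information.

\begin{lem}\label{gauss} Gaussian overlap bound. For jointly distributed $X,X'$,
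\[
\E\,X\cdot X'\leq4I(X;X')+2F(X)+2F(X') .
\]
\end{lem}

Other relations between second moments and detectability in Gaussian noise can be found in \cite{APV26,Het26}.

\medskip
{\bf Proof.} Let $Z_1,Z_2\sim\gamma$ be independent of each other and of $(X,X')$. Put $a=X/\sqrt2$, $a'=X'/\sqrt2$ and
\[
Y=\frac{(X+Z_1)+(X'+Z_2)}{\sqrt2}=a+a'+Z,\qquad Z\sim\gamma .
\]
The map $(y,y')\mapsto(y+y')/\sqrt2$ sends $\gamma\otimes\gamma$ to $\gamma$. By data processing,
\begin{align*}
S(\Law(Y)|\gamma)&\leq F(X)+F(X')+I(X+Z_1;X'+Z_2)\\
&\leq F(X)+F(X')+I(X;X').
\end{align*}
On the other hand,
\begin{align*}
\tfrac12\E|a+a'|^2-S(\Law(Y)|\gamma)&=I(a,a';Y)=I(a;Y)+I(a';Y|a)\\
&\leq I(a;a')+I(a;Y|a')+I(a';Y|a)\\
&\leq I(X;X')+\tfrac12\E|a|^2+\tfrac12\E|a'|^2 .
\end{align*}
Together these give $\frac12\E\,X\cdot X'=\E\,a\cdot a'\leq2I(X;X')+F(X)+F(X')$. $\Cox$

\begin{lem}\label{replace} Replacement of edges by Gaussian noise. Let $X_e=\sqrt{\e/b}\,(K_e-1)$ for $e\in E$. Then
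\[
F(X)\leq H(G,\e)+B^4\e^2|E| .
\]
\end{lem}

{\bf Proof.} We replace $\omega_e$ by $Y_e=X_e+Z_e$ one edge at a time, and change the corresponding factor of the reference measure from $\Ber(\e)$ to $\gamma$. This is Lindeberg's method; for a related comparison of channels on edges see \cite{PW20}.

Consider the step at $e$. Let $O$ be the collection of current observations at the other edges, and let $m=\E(K_e|O)\in[0,B]$. By the chain rule, the step changes the relative entropy by
\[
\E\Bigl[S\bigl(\Law(Y_e|O)\big|\gamma\bigr)-S\bigl(\Ber(\e m)\big|\Ber(\e)\bigr)\Bigr].
\]
Condition on $O$. By \eqref{psi} the second term is at least $\e\psi(m)\geq\e(m-1)^2/(2b)$. The variable $W=\sqrt{\e/b}\,(K_e-m)$ is conditionally centered, so the first term equals $\e(m-1)^2/(2b)+F(W)$. If $W'$ is a conditionally independent copy of $W$, then $\E WW'=0$ and $|WW'|\leq\e B^2\leq1$. Hence
\[
F(W)\leq\chi^2(\Law(W+Z)|\gamma)=\E e^{WW'}-1\leq B^4\e^2 .
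\]
Summing over the edges proves the lemma. $\Cox$

\medskip
Choose $f_x\in\CC$ for each vertex $x$, and let the pairs $(\s_x,\s'_x)$ be independent with densities $f_x$. Form $X$ from $\s$ and $X'$ from $\s'$ as in Lemma \ref{replace}. Then $X$ and $X'$ have the same law, $I(X;X')\leq\sum_xS(f_x)$, and $\E X_eX'_e=(\e/b)\,\EE(f_u,f_v)$ for $e=uv$. The two lemmas give
\begin{equation}\label{graph}
\frac\e b\sum_{uv\in E}\EE(f_u,f_v)\leq4\sum_{x\in V}S(f_x)+4H(G,\e)+4B^4\e^2|E| .
\end{equation}

Now put $D_i=\lfloor d_i/\e\rfloor$ and $D=\max(D_1,D_2)$. Let $G_\e$ be a finite bipartite graph with degree $D_i$ on side $V_i$ and with girth at least $10D$. Such graphs exist \cite{FLSUW95}. The next lemma follows the known passage from trees to locally tree-like graphs \cite{GM07,MNS15}, with an extra device which keeps the degrees bounded.

\begin{lem}\label{local} Non-reconstruction hides the spins. Under the assumptions of Proposition \ref{main},
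\[
\limsup_{\e\downarrow0}\frac{H(G_\e,\e)}{\e|E|}\leq B^2\rho .
\]
\end{lem}

{\bf Proof.} Put $k_1=K$ and $k_0=(1-\e K)/(1-\e)$. The joint law of $(\s,\omega)$ is
\[
\prod_x\a(\s_x)\prod_{xy\in E}\e^{\omega_{xy}}(1-\e)^{1-\omega_{xy}}\,k_{\omega_{xy}}(\s_x,\s_y).
\]
Its marginal on a subgraph has the same form. Both kernels are symmetric and satisfy $\sum_j\a(j)k_l(i,j)=1$. This implies the following.
\begin{itemize}
\item[$(*)$] On a subgraph which is a tree, the $\omega_e$ are independent $\Ber(\e)$ variables. Given them, $\s$ is a tree-indexed chain in equilibrium, with transition matrix $M$ across open edges and $M_0(i,j)=\a(j)k_0(i,j)$ across closed edges.
\end{itemize}

{\em Step 1: the order of revealing.} Colour the edges properly with $D$ colours, and list them by increasing colour. Go through the list. {\em Accept} an edge if each of its endpoints has fewer than $\Delta$ accepted open edges so far, and in that case reveal $\omega_e$. Reveal the edges which were not accepted at the end. By induction, whether an edge of colour $r$ is accepted depends only on $\omega$ within distance $r$ of it.

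The sequence of revealed bits determines $\omega$, and under the reference measure it is again independent $\Ber(\e)$. Let $m_e$ be the conditional mean of $K_e$ just before $\omega_e$ is revealed. The chain rule and the bound $S\leq\chi^2$ give
\[
H(G_\e,\e)=\sum_e\E\,S\bigl(\Ber(\e m_e)\big|\Ber(\e)\bigr)\leq\frac\e{1-\e}\sum_e\E(m_e-1)^2 .
\]
We always have $(m_e-1)^2\leq B^2$. An edge which is not accepted has an endpoint with at least $\Delta$ open edges. By $(*)$ this has probability at most $\rho+o(1)$. It remains to show that
\begin{equation}\label{goal}
\sup_e\E\bigl[(m_e-1)^2;\ e\text{ accepted}\bigr]\to0\qquad\text{as }\e\downarrow0 .
\end{equation}

{\em Step 2: localization.} Fix $e=uv$. Let $A$ be the set of accepted edges which precede $e$ in the list, and let $\FF$ be generated by $(A,\omega_A)$. If $e$ is accepted, then $m_e=\E(K_e|\FF)$. Acceptance is decided from revealed bits only. So for each possible value $(a,w)$, the event $\{A=a,\omega_A=w\}$ equals $\{\omega_a=w\}$. The law of $\s$ given $\FF$ is therefore proportional to
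\[
\prod_x\a(\s_x)\prod_{xy\in A}k_{\omega_{xy}}(\s_x,\s_y).
\]

Fix $R\geq1$. Let $T_u$ and $T_v$ be formed by the paths from $u$ and from $v$ which consist of at most $R$ open edges of $A$. For small $\e$ the girth exceeds $2R+2$. Then $T_u,T_v$ are disjoint trees, and $e$ is the only further edge of $G_\e$ between their vertices. Let $\FF'$ be generated by $\FF$ and by all spins except those at depth less than $R$ in $T_u$ and $T_v$.

Given $\FF'$, the spins $\s_u,\s_v$ are independent, with laws $\mu_u,\mu_v$, say. Here $\mu_u$ is the root marginal of the chain on $T_u$, conditioned on its spins at depth $R$, and weighted at every vertex $x$ of smaller depth by
\[
h_x(i)=\prod_{y:\ xy\in A\text{ closed}}k_0(i,\s_y).
\]
Without the weights it would be the posterior $\pi^R(T_u)$ at the root of $T_u$. By Jensen's inequality and $\sum_i\a(i)K(i,j)=1$,
\[
\E\bigl(\E(K_e|\FF)-1\bigr)^2\leq\E\Bigl(\sum_{i,j}(\mu_u(i)-\a(i))\mu_v(j)K(i,j)\Bigr)^2\leq2B^2\,\E|\mu_u-\a|_1 ,
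\]
where $|\cdot|_1$ is the $\ell^1$ norm.

{\em Step 3: the weights are negligible.} The quantities defining $\mu_u$ depend only on $(\s,\omega)$ in the ball of radius $R+D+2$ around $e$. For small $\e$ this ball is a tree, so $(*)$ applies. Condition on $\omega$ in the ball. This fixes $T_u$ and the closed edges of $A$ at its vertices. Given also $\s_x$, the spins $\s_y$ appearing in $h_x$ are independent with law $M_0(\s_x,\cdot)=\a+O(\e)$. Moreover
\[
\log k_0(i,j)=\e(1-K(i,j))+O(\e^2),\qquad \sum_j\a(j)(1-K(i,j))=0 .
\]
Hence $\log h_x(i)$ has conditional mean and variance $O(D\e^2)=O(\e)$. The expected size of $T_u$ is bounded for fixed $R$. So $\sum_{x,i}|\log h_x(i)|\to0$ in $L^1$, and consequently $\E|\mu_u-\pi^R(T_u)|_1\to0$, uniformly in $e$.

{\em Step 4: non-reconstruction.} Given $\omega$ in the ball, the spins on $T_u$ form the chain with matrix $M$. By convexity, $\E|\pi^R-\a|_1$ can only increase when the tree is enlarged. If $\Delta<\infty$, then $T_u$ is a subtree of the $\Delta$-ary tree. If $\Delta=\infty$, we use that $T_u$ lies in the open cluster of $u$. By $(*)$, the first $R$ generations of this cluster converge in total variation to those of $T(d_1,d_2)$ or $T(d_2,d_1)$. In both cases the assumption gives
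\[
\lim_{R\to\infty}\limsup_{\e\downarrow0}\sup_e\E|\pi^R(T_u)-\a|_1=0 .
\]
This proves \eqref{goal}. $\Cox$

\medskip
{\bf Proof of Proposition \ref{main}.} Use \eqref{graph} on $G_\e$, with $f_x=f$ on $V_1$ and $f_x=g$ on $V_2$. Divide by $\e|E|$, note that $|V_i|/(\e|E|)=1/(\e D_i)\to1/d_i$, and apply Lemma \ref{local}. $\Cox$

\medskip
{\bf Proof of Theorem \ref{converse}.} Part (b) is Proposition \ref{main} with $\Delta=\infty$, $d_1=d_2=d$ and $f=g$.

\smallskip
(a) Choose $f,g\neq1$ with $\EE(f,g)\geq\frac9{10}\k_*\sqrt{S(f)S(g)}$ and $S(f)\geq S(g)$. Put
\[
d_1=\frac{9bS(f)}{\EE(f,g)},\qquad d_2=\frac{9bS(g)}{\EE(f,g)},\qquad d_0=\sqrt{d_1d_2}\leq\frac{10b}{\k_*} .
\]
The conclusion of Proposition \ref{main} with $\Delta=\infty$ fails for these values. So there is reconstruction with positive probability on $T(d_1,d_2)$ or on $T(d_2,d_1)$. In particular these trees are supercritical, that is, $d_0>1$.

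Define a Galton-Watson tree as follows. Each vertex is independently {\em big} with probability $d_0/d_1$. It has one compulsory child and $\Poi(d_0)$ ordinary children. A big vertex has $\Poi(d_1-d_0)$ further children. Then $\Q(d)\leq1+2d_0\leq30b/\k_*$.

Starting from a big vertex, keep all its non-compulsory children. For each of these keep its big ordinary children, and repeat. The offspring laws alternate between $\Poi(d_1)$ and $\Poi(d_0^2/d_1)=\Poi(d_2)$. Starting with the second rule gives the other order. Hence the probability $x$ of non-reconstruction is less than one. Looking at the subtrees of the children shows that $x\leq\sum_k\Q_kx^k$. Since $\Q_0=0$ and $\Q_1<1$, this forces $x=0$.

\smallskip
(c) Suppose that $d\geq40\log(eB)$ and that there is no reconstruction on the $d$-ary tree. Let $f\in\CC$ and $S=S(f)$. We show that $\EE(f,f)\leq40bS/d$.

First let $S\geq(B^2d)^{-2}$. Use Proposition \ref{main} with $\Delta=d$ and $d_1=d_2=d/4$. Chernoff's bound gives $\rho\leq2e^{-0.63d}$. The assumption on $d$ gives $B^6d^3\leq e^{0.15d+0.28d}$. Thus
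\[
\EE(f,f)\leq\frac{32bS}d+8bB^2e^{-0.63d}\leq\frac{32bS}d+\frac{8b}{B^4d^3}\leq\frac{40bS}d .
\]

Now let $S<(B^2d)^{-2}$, and put $u=f-1$. Let $J$ be the self-adjoint operator on $L^2(\a\otimes\a)$ with kernel $(K(i,j)-1)(K(i',j')-1)$. As $u$ has mean zero in each variable, $\EE(f,f)=\langle u,Ju\rangle$. The norm of $J$ is $\l^2$, which is at most $1/d$ by the Kesten-Stigum bound. Its kernel is bounded by $B^2$ in absolute value.

Split $u=u_1+u_2$ with $u_1=u1_{u\leq1}$. We have $\psi(1+u)\geq u^2/3$ for $u\leq1$ and $\psi(1+u)\geq u/3$ for $u>1$. So $\|u_1\|_2^2\leq3S$ and $\|u_2\|_1\leq3S$. Also $\|u_1\|_1\leq\|u\|_1\leq\sqrt{2S}$. Therefore
\[
\EE(f,f)=\langle u_1,Ju_1\rangle+\langle u_2,J(u+u_1)\rangle\leq\frac{3S}d+6B^2S\sqrt{2S}\leq\frac{12S}d .
\]
This proves the statement for the $d$-ary tree.

Finally take a sub-Poissonian law of mean at least $4d$. Expanding at $s=1$ shows that its variance is at most its mean, and this property is preserved by thinning. Let $x_n$ be the probability that the root carries a $d$-ary subtree of depth $n$. If $x_n\geq\frac12$, the number of children which carry one has mean at least $2d$. Chebyshev's inequality then gives $x_{n+1}\geq1-2/d\geq\frac12$. So the tree contains the infinite $d$-ary tree with probability at least $\frac12$. $\Cox$

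\medskip
{\bf Proof of Corollary \ref{thresholds}.} Only the upper bound on $d_{\rm reg}$ needs comment. The Poisson tree of mean $1$ is finite, so Theorem \ref{converse}(b) implies $\k\leq8b$. Part (c) then gives $\k\,d_{\rm reg}\leq8b+\max\{40b,\,320b\log(eB)\}$. $\Cox$

\medskip
{\bf Proof of Corollary \ref{sbm}.} The block model is the auxiliary model on the complete graph with $\e=d/n$. Taking $f_x=f$ in \eqref{graph} gives
\[
\liminf_{n\to\infty}\frac Hn\geq\frac{d\,\EE(f,f)}{8b}-S(f),
\]
which is positive for a suitable $f$. Let $\Lambda_n$ be the log-likelihood ratio against $G(n,d/n)$, so that $H=\E\Lambda_n$. Under $G(n,d/n)$ the event $\Lambda_n>\sqrt n$ has probability at most $e^{-\sqrt n}$. Contiguity would thus imply $\Lambda_n^+/n\to0$ in probability under the block model. But $\Lambda_n\leq\log B\sum_e\omega_e+dn$, so $\Lambda_n^+/n$ is bounded in $L^2$. We would get $H/n\to0$, a contradiction. $\Cox$

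\medskip
{\bf Proof of Proposition \ref{nogo}.} Let ${\mathbb F}$ be a finite field. All limits $o(1)$ below are for $|{\mathbb F}|\to\infty$ with $m$ fixed. A state is a triple $(A,\ell,h)$ of subspaces of ${\mathbb F}^{2m}$, of dimensions $m$, $1$ and $2m-1$. Under $M_1$ the next state $(A',\ell',h')$ is uniform subject to $\ell\subset A'$ and $\ell'\subset A$. Under $M_2$ it is uniform subject to $A'\subset h$ and $A\subset h'$. Both matrices are symmetric, and duality exchanges them.

We use one observation. Fix a line $\ell$, choose $A\supset\ell$ uniformly, and choose $d\leq m-1$ independent uniform lines in $A$. With probability $1-o(1)$ these lines and $\ell$ are linearly independent. The stabilizer of $\ell$ acts transitively on such tuples. So the $d$ lines are within total variation $o(1)$ of independent uniform lines in ${\mathbb F}^{2m}$.

Consider $M_1$ on the $d$-ary tree with $d=m-1$. The hyperplanes are independent of everything else. Given the root, the rest splits into two independent processes: lines in even generations with the spaces $A$ in odd ones, and the reverse. Couple two copies of either process. Where the lines at a vertex agree, keep the copies equal below it. Where they differ, the observation lets us make the lines at all $d^2$ grandchildren agree with probability $1-o(1)$. For large $|{\mathbb F}|$ the disagreements are dominated by a subcritical branching process and die out. So there is no reconstruction for $M_1$, nor for $M_2$.

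Now take $(M_1+M_2)/2$, with $d=\lceil7\sqrt m\,\rceil\leq m-1$ and $k=d^2$. Each edge independently has type $1$ or $2$. Call a grandchild of $v$ {\em good} if the two edges leading to it have types $1$ and $2$, in this order. Its hyperplane then contains $\ell_v$. Condition on the state of $v$ and on the types. Apply the argument of the observation to the annihilators. Up to total variation $o(1)$, the $k$ hyperplanes are independent, the good ones uniform among those containing $\ell_v$, and the others uniform. So with probability $1-o(1)$, any $2m-1$ good ones meet exactly in $\ell_v$, and any $2m$ of the others meet in $0$. In that case every line other than $\ell_v$ lies in fewer than $4m\leq k/10$ of the hyperplanes.

Starting from an even generation, estimate $(\ell_v,h_v)$ recursively, two generations at a time. For $\ell_v$ take a line lying in the largest number of estimated hyperplanes of the grandchildren, and treat $h_v$ dually. The estimate of $\ell_v$ is correct if the event above holds, at least $k/5$ grandchildren are good, and at most $k/20$ of the $k$ estimates are wrong.

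Suppose that the estimate at each grandchild is wrong with probability at most $1/40$, whatever its state. These errors are independent given the states and the edge types of the two generations. By Chebyshev's inequality, the last two conditions fail with probability tending to $0$ as $m\to\infty$, uniformly in ${\mathbb F}$. Choose $m$ large and then $|{\mathbb F}|$ large. The estimate at $v$ is then again wrong with probability at most $1/40$. By induction the line at the root is recovered with probability at least $39/40$ from every even generation. $\Cox$

\end{document}
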